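\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{df}[prop]{Definition}
\newenvironment{thn}[1]{\vskip 0.2cm \noindent{\bf Theorem #1.} \it}{\rm\vspace{0.2cm}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A weakly convex decomposable polyhedron\\ which is not infinitesimally rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an embedded polyhedron in $\R^3$, homeomorphic to the sphere, which has its vertices in strictly convex position, bounds a domain that can be triangulated without new vertices, and is not infinitesimally rigid. This answers a question of Schlenker and disproves a conjecture of Izmestiev and Schlenker. Such polyhedra can be inscribed in every strictly convex member of an open dense set of convex bodies, although none can be inscribed in an ellipsoid. In the positive direction, we extend Schlenker's rigidity criterion, replacing the ellipsoid by a choice of one plane for each vertex.

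\bigskip
\begin{center} {\bf R\'esum\'e} \end{center}

On construit un poly\`edre plong\'e dans $\R^3$, hom\'eomorphe \`a la sph\`ere, dont les sommets sont en position strictement convexe, dont l'int\'erieur se triangule sans nouveau sommet, et qui n'est pas infinit\'esimalement rigide. Ceci r\'efute une conjecture d'Izmestiev et Schlenker. On \'etend aussi le crit\`ere de rigidit\'e de Schlenker, en rempla\c{c}ant l'ellipso\"{\i}de par le choix d'un plan pour chaque sommet.
\end{abstract}

\bigskip

The subject of this paper is the extent to which the position of the vertices controls the infinitesimal rigidity of a non-convex polyhedron. We use the following terminology.

\begin{df}
A {\bf polyhedron} is a closed connected surface $P\subset\R^3$, given as a finite simplicial complex. A {\bf decomposition} of $P$ is a simplicial complex which fills the compact domain bounded by $P$, contains $P$ as a subcomplex, and has no other vertex; $P$ is {\bf decomposable} if it has one. $P$ is {\bf weakly convex} if each of its vertices is a vertex of its convex hull.
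\end{df}

A {\bf first-order deformation} of $P$ assigns a velocity to each vertex. It is {\bf trivial} if the velocities come from a Killing field, and $P$ is {\bf infinitesimally rigid} if only the trivial deformations preserve all its edge lengths at first order.

Strictly convex polyhedra are rigid by the theorem of Legendre and Cauchy, and infinitesimally rigid by that of Dehn \cite{dehn}. Weak convexity is not enough: Sch\"onhardt's twisted octahedron \cite{schonhardt} is weakly convex, and for one value of the twist it is not infinitesimally rigid \cite{wunderlich}. That octahedron, however, is not decomposable. Schlenker \cite{rcnp} proved that a decomposable polyhedron is infinitesimally rigid if its vertices lie on an ellipsoid or, more generally, if some ellipsoid meets all the edges of the decomposition while leaving all the vertices outside. He asked whether the vertices could be taken on any strictly convex surface. The question was taken up in \cite{cs}, and it became the conjecture, stated in \cite{is}, that \emph{every weakly convex decomposable polyhedron is infinitesimally rigid}.

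Connelly and Schlenker \cite{cs} proved this for suspensions around an interior edge and for certain dented polyhedra, and Schlenker \cite{star} for polyhedra which are star-shaped with respect to a vertex. The strongest result, due to Izmestiev and Schlenker \cite{is}, assumes that $P$ is also \emph{weakly codecomposable}: its decomposition extends to a decomposition of a strictly convex polyhedron. Kevo \cite{kevo} searched numerically for a counterexample among polyhedra whose complement contains a Sch\"onhardt octahedron, and found only rigid ones. Our main result is that the conjecture is false.

\begin{thn}{A}
There exists a weakly convex, decomposable polyhedron in $\R^3$, homeomorphic to the sphere, which is not infinitesimally rigid.
\end{thn}

So the extra hypothesis in \cite{is} cannot be dropped. Uniqueness in the sense of Cauchy fails as well, even locally. By a classical argument, moving the vertices by small opposite multiples of the deformation gives two weakly convex decomposable polyhedra with the same edge lengths, and the correspondence between their vertices is not a congruence.

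In fact the ellipsoid theorem of \cite{rcnp} fails for most convex surfaces. We give the space of convex bodies the Hausdorff topology.

\begin{thn}{B}
There is an open and dense set $\cU$ of convex bodies in $\R^3$ with the following property. For each strictly convex $K\in\cU$, there is a decomposable polyhedron, homeomorphic to the sphere and with all its vertices on $\partial K$, which is not infinitesimally rigid.
\end{thn}

Theorem A follows, because strictly convex bodies are dense; $\partial K$ can even be taken smooth and positively curved. We will obtain theorem B by perturbing a family of polyhedra inscribed in a tetrahedron, for which the deformations can be computed by hand.

\begin{thn}{C}
Let $\Delta$ be a tetrahedron. There is a continuous family $(P_\eps)_{\eps\in[\eps_1,\eps_2]}$ of polyhedra homeomorphic to the sphere, with vertices on $\partial\Delta$ and with decompositions of a fixed combinatorial type, and there is an edge $e$, such that:
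\begin{enumerate}
\item for each $\eps$, the first-order deformations of $P_\eps$ which preserve the lengths of all edges other than $e$ form a space of dimension $7$;
\item this space contains a non-trivial deformation $q^\eps$, depending continuously on $\eps$, and the variations of the length of $e$ under $q^{\eps_1}$ and $q^{\eps_2}$ have opposite signs.
\end{enumerate}
\end{thn}

These polyhedra are tall stacks of copies of one block. Consecutive blocks are joined along one side and are otherwise separated by a strongly twisted gap, in the spirit of Sch\"onhardt's example. A deformation propagates through the stack by a $2\times2$ transfer matrix, and the gaps are twisted enough for this matrix to have non-real eigenvalues. The deformation therefore oscillates, which gives the change of sign. The general strategy of locating an example by a change of sign was already proposed in \cite{kevo}.

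The last theorem shows what can be kept of the criterion of \cite{rcnp} when there is no ellipsoid.

\begin{thn}{D}
Let $P$ be a polyhedron, of any genus, with a decomposition. Suppose that each vertex $p$ is given an affine function $L_p$, with $L_p(p)\leq0$, in such a way that:
\begin{enumerate}
\item for each edge $pp'$ of the decomposition, $L_p(p')$ and $L_{p'}(p)$ are positive and $L_p(p')L_{p'}(p)>L_p(p)L_{p'}(p')$;
\item for each tetrahedron $p_1p_2p_3p_4$ of the decomposition, $\det\big(L_{p_i}(p_j)\big)<0$.
\end{enumerate}
Then $P$ is infinitesimally rigid.
\end{thn}

The first condition says that the planes $L_p=0$ truncate the vertices and leave a segment of each edge. The second is a condition of orientation. Both hold for the polar planes of the vertices with respect to an ellipsoid which leaves the vertices outside and has every edge passing through its interior, since a Lorentzian Gram determinant is negative. The main theorem of \cite{rcnp} is reduced there to this case, so it is contained in theorem D. Here, however, the planes need not come from any quadric. If $P$ is weakly convex one can use planes which support the convex hull at a single vertex, and only the second condition remains.

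Our examples have a large number of vertices, which we have not tried to minimize, and we do not claim that they have a continuous flex. We also do not know whether the ellipsoid theorem remains true for all convex bodies close enough to a ball.

\section{Homogeneous coordinates}

This section recalls the projective description of first-order deformations, which goes back to Darboux and Sauer (see \cite{izm}), and reduces theorem B to theorem C.

We identify $x\in\R^3$ with $p=(x,1)\in\R^4$, and a velocity $v$ at $x$ with the linear form $q_p(x',t)=\langle v,tx-x'\rangle$. A first-order deformation is then a family of linear forms $q_p$ on $\R^4$, one for each vertex, with $q_p(p)=0$. For two vertices,
$$ h(p,p'):=q_p(p')+q_{p'}(p)=\langle v-v',x-x'\rangle $$
is half the variation of their squared distance. The deformation is trivial if and only if $q_p=A(p,\cdot)$ for an alternating form $A$.

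We may multiply $p$ and $q_p$ by the same positive number, or change linear coordinates in $\R^4$, without affecting the sign of $h$. In particular, a projective map defined on the convex hull of a polyhedron preserves infinitesimal rigidity. It also preserves decompositions.

We say that two simplices {\bf meet properly} if their intersection is the convex hull of their common vertices.

\begin{remark}\label{rk:stable}
Two simplices which meet properly still do so after a small displacement of their vertices.
\end{remark}

\begin{proof}
They meet properly if and only if some affine function vanishes at their common vertices, is positive at the other vertices of the first, and is negative at the other vertices of the second. The common vertices are affinely independent, so this condition is open.
\end{proof}

\begin{proof}[Proof of theorem B assuming theorem C]
Let $K$ be a convex body close to $\Delta$. Project the vertices of $P_\eps$ radially from the center of $\Delta$ to $\partial K$. They move by a uniformly small amount, so by remark \ref{rk:stable} and compactness we get a continuous family of decomposable polyhedra $P'_\eps$.

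If there are $V$ vertices, there are $3V-7$ edges other than $e$. By the first point of theorem C, they impose independent linear conditions on the $3V$ components of a deformation of $P_\eps$. The same is then true for $P'_\eps$, and the space of solutions for $P'_\eps$ is continuous in $\eps$ and uniformly close to that for $P_\eps$. Project $q^\eps$ orthogonally to this space. If $K$ is close enough to $\Delta$, the result is non-trivial for every $\eps$, and its effect on the length of $e$ still has opposite signs at $\eps_1$ and $\eps_2$. So for some $\eps$ it preserves all edge lengths, and $P'_\eps$ is not infinitesimally rigid.

This works for all $K$ in an open neighborhood $\cU_0$ of $\Delta$. Let $\cU$ be the set of convex bodies which have a projective image in $\cU_0$. It is open, and its elements have the required property by projective invariance.

To see that $\cU$ is dense, let $K$ be a polytope with a vertex of degree $3$; such polytopes are dense. Choose affine coordinates in which the tangent cone at this vertex is the positive octant. As $R\to\infty$, the images of $K$ under $x\mapsto Rx/(1+R(x_1+x_2+x_3))$ converge to a tetrahedron. Hence $K\in\cU$.
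\end{proof}

\section{A periodic complex in a prism}

We first work in the prism $[-1,1]^2\times\R$, with vertical coordinate $z$ and with sides
$$ F_1=\{x=1\},\quad F_2=\{y=1\},\quad F_3=\{x=-1\},\quad F_4=\{y=-1\}~. $$
The indices of the sides are taken modulo $4$. We set $\mu=1/10$. Three more positive constants $\delta,\eta,s$ are chosen in this order, each of them small enough for what follows.

Consider the fourteen points
$$
\begin{array}{lll}
a_0=(1,\delta-1,\eta), & a_1=(1,0,-1), & e^\pm=(1,-1,\pm5),\\
b_0=(-1,1-\delta,\eta), & b_1=(-1,0,-1), & f^\pm=(-1,1,\pm5),\\
c_0=(\delta-1,1,-\eta), & c_1=(0,1,1), & o=(1,1,0),\\
d_0=(1-\delta,-1,-\eta),\quad & d_1=(0,-1,1),\quad & o'=(-1,-1,0).
\end{array}
$$
This set is invariant under the group of order $4$ generated by $\rho_1(x,y,z)=(-x,-y,z)$ and $\rho_2(x,y,z)=(y,x,-z)$.

\begin{df}
The {\bf block} $S$ is the union of the $21$ tetrahedra obtained under this group from
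\begin{gather}
a_0b_0c_0d_0,\qquad a_0a_1c_0c_1,\qquad f^+f^-b_0c_0, \label{eq:core}\\
f^+a_0b_0c_0,\qquad f^+a_0c_0c_1,\qquad f^+a_0a_1c_1,\qquad f^+a_1c_1o. \label{eq:cone}
\end{gather}
\end{df}

\begin{lemma}\label{lm:block}
These tetrahedra form a simplicial complex, and $S$ is the ball $\{-U(y,x)\leq z\leq U(x,y)\}$, where the graph of $U$ is the strip of six triangles with successive transversal edges
\begin{equation}\label{eq:top}
of^+,\quad a_1f^+,\quad a_0f^+,\quad a_0b_0,\quad e^+b_0,\quad e^+b_1,\quad e^+o'.
\end{equation}
The top and the bottom of $S$ meet only at $o$ and $o'$. The part of $S$ in $F_1$ consists of the triangles $e^+e^-a_0$, $e^-a_0a_1$, $e^-a_1o$, and the other sides are obtained by symmetry.
\end{lemma}

\begin{proof}
Call \emph{core} the union of the five tetrahedra coming from (\ref{eq:core}) and of the triangles $a_1c_1o$ and $b_1d_1o'$. The vertical projections of these seven simplices are three convex quadrilaterals and four triangles, which tile the square. So the core is a complex lying between two graphs.

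The edge $a_0b_0$ passes above $c_0d_0$. The edge $a_0c_1$, on which $z>0$, passes above $a_1c_0$, on which $z<0$. So on the side of $a_0b_0$ containing $o$, the top of the core consists of $f^+b_0c_0$ and of the four triangles
$$ a_0b_0c_0,\qquad a_0c_0c_1,\qquad a_0a_1c_1,\qquad a_1c_1o~. $$
Over the point $(-1,1)$, the first two of their planes have negative height. The third has height close to $4$, since for $\delta=\eta=0$ it is $z=2-3x-y$. The fourth is $z=y-x$ and has height $2$. Thus $f^+$ is strictly above all four planes.

It follows that, if the tetrahedra (\ref{eq:cone}) are added in the order given, the lower faces of each are two triangles of the current top. Each therefore meets what has been built exactly along these faces. In the end this half of the top consists of $f^+a_0b_0$, $f^+a_0a_1$ and $f^+a_1o$. The other half of the top, and the bottom, follow by symmetry.

The top of $S$ touches the core only along $a_0b_0$ and over the sides $x=\pm1$. The bottom touches it only along $c_0d_0$ and over the sides $y=\pm1$. Hence they meet only at $o$ and $o'$, and $S$ is a ball. The last statement is read from the list of tetrahedra.
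\end{proof}

We stack copies of $S$ by means of the affine map
$$ g(x,y,z)=\big(y,\,-x,\,z+5+\mu(1-x)\big)~. $$
It sends $F_i$ to $F_{i-1}$, and $g^4$ is the vertical translation of length
$$ \lambda=20+4\mu~. $$
The involution $\iota=g\rho_1\rho_2$, given by $\iota(x,y,z)=(-x,y,5+\mu(1+y)-z)$, exchanges $S$ and $gS$. We write $\bar p=\iota(p)$. Then $\bar e^+=o'$ and $\bar b_1=(1,0,6+\mu)$, and $\iota$ preserves the tetrahedron
$$ B=e^+o'b_1\bar b_1~. $$

\begin{lemma}\label{lm:bridge}
The block $gS$ lies above $S$ and meets it exactly along the edge $e^+o'$. The tetrahedron $B$ lies between them. It meets $S$ exactly along $e^+o'b_1$, and $gS$ exactly along $e^+o'\bar b_1$.
\end{lemma}

\begin{proof}
Put $t=(1+x)/2$, and suppose first that $\eta=0$. The projection $y=-(1-\delta)x$ of $a_0b_0$ cuts the square into two halves. Checking at the vertices shows that $U\leq5t$ on the first half, which contains the side $y=-1$, and that $U\leq5(1-t)$ on the second. If $x\geq0$, one of the points $(x,\pm y)$ is in the second half and $1-t\leq t$, so $U(x,y)+U(x,-y)\leq5$. As $U(-x,-y)=U(x,y)$, we get $U(x,y)+U(-x,y)\leq5$ on the whole square.

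The bottom of $gS$ is the graph of $5+\mu(1+y)-U(-x,y)$. Its height above the top of $S$ is therefore at least $\mu(1+y)$, and it is zero for $y=-1$.

One lower face of $B$ is the triangle $e^+o'b_1$ of the top of $S$. The other is $e^+b_1\bar b_1$, which is the graph over $\{-t\leq y\leq0\}$ of
$$ \Lambda=6t-1+(1+\mu)(y+t)~. $$
We claim that $\Lambda>U$ there when $y+t>0$. In the first half of the square, the relevant triangles of the top are $e^+b_1b_0$ and $e^+b_0a_0$. The difference $\Lambda-U$ vanishes at $e^+$ and $b_1$, equals $(1+\mu)(1-\delta)-1>0$ at $b_0$, and exceeds $5$ at $a_0$. In the second half, $y\leq0$ forces $x\geq0$ and $y+t\geq1-t$, so that
$$ \Lambda\geq5t+\mu(y+t)>5(1-t)\geq U~. $$

Both differences of heights are affine on the cells of a subdivision which does not depend on $\eta$. For all $\eta$ they vanish along $e^+o'$ and $e^+b_1$ respectively. Their values at the other vertices of the subdivision are positive for $\eta=0$, hence for small $\eta$. Applying $\iota$ gives the statements on $B$ and $gS$.
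\end{proof}

In $F_1$ the two blocks have only the point $e^+$ in common, and we need to connect them by triangles. Let
$$ a_2=e^++s\,(0,1,1+\mu/2)~. $$

\begin{df}
The {\bf joint} $J$ is the union of $B$, of the three thin tetrahedra
\begin{equation}\label{eq:thin}
a_2e^+a_0b_0,\qquad a_2e^+b_0b_1,\qquad a_2e^+b_1\bar b_1,
\end{equation}
and of their images under $\iota$. We set $S_k=g^kS$ and $J_k=g^kJ$.
\end{df}

\begin{lemma}\label{lm:complex}
The tetrahedra of the $S_k$ and $J_k$, $k\in\Z$, form a simplicial complex. For each $N\geq1$, the union $S_0\cup J_0\cup S_1\cup\cdots\cup J_{4N-1}\cup S_{4N}$ is a ball.
\end{lemma}

\begin{proof}
We first leave out the thin tetrahedra. The sets $\ldots,S,B,gS,gB,\ldots$ are stacked in this order. What is below $S$ can meet what is above $S$ only at $o$ or $o'$. But by lemma \ref{lm:bridge}, $o$ belongs to nothing above $S$, and $o'$ to nothing below it. So that lemma and its translates by $g$ list all the intersections. We get a complex, and the finite unions are chains of balls glued along triangles.

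Near $e^+$, the empty space between $S$ and $gS$ is a cone, bounded by $F_1$ and by the triangles $e^+a_0b_0$, $e^+b_0b_1$ and $e^+b_1\bar b_1$. Its section by the plane $x=-1$, in the coordinates $(y,z)$, is bounded below by the segment $b_1b_0$, of slope $(1+\eta)/(1-\delta)$, followed by a descending ray. It is bounded above by the ray of slope $1+\mu$ from $b_1$. Since
$$ \frac{1+\eta}{1-\delta}<1+\frac\mu2<1+\mu~, $$
the rays of slope $1+\mu/2$ from $b_0$ and $b_1$ cut this section into three convex parts. These are the sections of the cones at $e^+$ of the tetrahedra (\ref{eq:thin}). So those tetrahedra meet each other properly, and they meet properly every simplex containing $e^+$.

Each of them is swept out by one of the three triangles above as its vertex $e^+$ moves to $a_2$. By remark \ref{rk:stable}, for small $s$ it also meets properly the simplices not containing $e^+$. The same argument applies to two thin tetrahedra from different groups, as the moving vertex of one is never a vertex of the other. By periodicity one value of $s$ works for all pairs. Finally, each group of three is a ball glued along a disk, so the union remains a ball.
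\end{proof}

We now describe the boundary of this ball. Its triangles contained in some $F_i$ will be called {\bf side triangles}, and its vertices which lie on only one $F_i$ will be called {\bf flat}.

The side triangles of a block in a given $F_i$ are connected through their edges. Those of $S_0$ and $S_1$ are connected to each other in $F_1$ by $e^+a_0a_2$ and $e^+a_2\bar b_1$, in $F_3$ by the images of these under $\iota$, and in $F_4$ along $e^+o'$. They are not connected in $F_2$. Applying $g^k$, the side triangles of $S_k$ and $S_{k+1}$ in $F_i$ are connected unless $i=2-k$.

The other triangles form strips, which we call {\bf walls}; the transversal edges of a wall are its {\bf rungs}. The walls are the bottom of $S_0$, the top of $S_{4N}$, and the $g^kW$ for $0\leq k<4N$, where $W$ has the rungs
\begin{equation}\label{eq:wall}
of^+,\ \ a_1f^+,\ \ a_0f^+,\ \ a_0b_0,\ \ a_2b_0,\ \ a_2b_1,\ \ \bar b_1b_1,\ \ \bar b_1\bar a_2,\ \ \bar b_0\bar a_2,\ \ \bar b_0\bar a_0,\ \ \bar f^+\bar a_0,\ \ \bar f^+\bar a_1,\ \ \bar f^+\bar o~.
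\end{equation}
In (\ref{eq:top}) and (\ref{eq:wall}) the first endpoint of each rung is in $F_1$, the second is in $F_3$, and each rung differs from the preceding one by a new vertex. The first and last rungs of $W$ are edges of side triangles of $S_0$ and $S_1$ in $F_2$. In every wall, the vertices which are not on the first or last rung are flat, and each flat vertex belongs to exactly one wall. Every edge of the boundary is a rung or an edge of a side triangle. Every vertex of the ball is on its boundary.

It remains to taper the prism into a tetrahedron. Let $\ell_1,\ldots,\ell_4$ be the coordinates of $\R^4$, and view $\Delta$ as the set of rays of the cone $\{\ell_i\geq0\}$. Define
$$ \Phi_\eps(x,y,z)=\tfrac12\big(1-x,\ e^{\eps z}(1-y),\ 1+x,\ e^{\eps z}(1+y)\big)~. $$
This map sends $F_i$ into the face $\ell_i=0$ of $\Delta$, which we also call $F_i$.

\begin{lemma}\label{lm:taper}
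For all small enough $\eps>0$, independently of $N$, moving each vertex $p$ to $\Phi_\eps(p)$ turns the complex of lemma \ref{lm:complex} into an isomorphic simplicial complex in $\Delta$.
\end{lemma}

\begin{proof}
In suitable affine coordinates on $\{\ell_1+\ell_3=1\}$, the map $\Phi_\eps$ reads $(x,\ e^{\eps z}y,\ (e^{\eps z}-1)/\eps)$. It converges to the identity on compact sets as $\eps\to0$, and it conjugates vertical translations to affine maps. Two simplices with disjoint ranges of heights stay disjoint, because the last coordinate is an increasing function of $z$. Up to powers of $g^4$ there are only finitely many other pairs, and remark \ref{rk:stable} applies to them.
\end{proof}

We call $P_\eps$ the boundary of the resulting ball $S_0\cup\cdots\cup S_{4N}$. It is a decomposable polyhedron, homeomorphic to the sphere, with its vertices on $\partial\Delta$.

\section{Deformations of the walls}

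This section contains the proof of theorem C. We keep the same names for the vertices of $P_\eps$, represented in $\R^4$ by $\Phi_\eps$; the letters $y_p,z_p$ refer to their coordinates in the prism. We deal first with the side triangles.

\begin{lemma}\label{lm:sides}
Let $q$ be a first-order deformation of $P_\eps$ which preserves the edge lengths of the side triangles. After subtracting a unique trivial deformation in the span of the four forms $\ell_i\wedge\ell_{i+1}$, there are numbers $\beta_i^k$, with $\beta_i^{k+1}=\beta_i^k$ for $i\neq2-k$, such that
\begin{equation}\label{eq:normal}
q_p=\beta_i^k\big(\ell_{i+1}(p)\,\ell_{i-1}-\ell_{i-1}(p)\,\ell_{i+1}\big)+u_p\,\ell_i
\end{equation}
for every vertex $p$ of $S_k\cup J_k$ in $F_i$, for some number $u_p$ (depending also on $i$ if $p$ is not flat). Conversely, any such $\beta_i^k$, together with any values of $u_p$ at the flat vertices, define exactly one such deformation.
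\end{lemma}

\begin{proof}
A side triangle in $F_i$ keeps its edge lengths if and only if there is an alternating form $A$ on $\ker\ell_i$ such that $q_p=A(p,\cdot)$ on $\ker\ell_i$ at its three vertices. As $\ker\ell_i$ has dimension $3$, two such triangles with a common edge have the same form. This gives forms $A_i^k$, with $A_i^{k+1}=A_i^k$ for $i\neq2-k$.

The block $S_k$ has a vertex in $F_i\cap F_{i+1}$. So $A_i^k$ and $A_{i+1}^k$ have the same restriction to the plane $\ell_i=\ell_{i+1}=0$, which is a multiple of $\ell_{i+2}\wedge\ell_{i+3}$. This restriction does not depend on $k$, since at each step at least one of the two forms is unchanged. We subtract the sum of these four multiples. Then $A_i^k=\beta_i^k\,\ell_{i+1}\wedge\ell_{i-1}$, which is (\ref{eq:normal}).

For the converse, note that at a vertex $p\in F_i\cap F_{i+1}$ the two conditions (\ref{eq:normal}) are compatible and determine $q_p$:
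\begin{equation}\label{eq:corner}
q_p=\beta_{i+1}^k\,\ell_{i+2}(p)\,\ell_i-\beta_i^k\,\ell_{i-1}(p)\,\ell_{i+1}~.
\end{equation}
A vertex shared by $S_k$ and $S_{k+1}$ is not in $F_{2-k}$, so both blocks give it the same value.
\end{proof}

We set
$$ m_k=\beta_1^k+\beta_3^k~,\qquad n_k=\beta_2^k+\beta_4^k~. $$
These numbers vanish when the deformation is trivial.

\begin{df}
Let $W'$ be a wall whose rungs join $F_1$ to $F_3$, and whose first rung is in $F_2$. For a rung $ab$, let $\varphi(a,b)=\frac12e^{\eps(z_a+z_b)}(y_b-y_a)$. We define
$$ w(W',\eps)=\sum\big(\varphi(a',b)-\varphi(a,b)\big)~, $$
where the sum is over the steps $ab\to a'b$ of $W'$ in which the endpoint in $F_1$ changes.
\end{df}

\begin{lemma}\label{lm:wall}
Let $w=w(W',\eps)$. Let $m$ be the value of $\beta_1+\beta_3$ along $W'$, and $\beta_2$ the coefficient of the side triangle containing the first rung. The $u_p$ can be chosen at the flat vertices of $W'$ so that all rungs keep their length if and only if
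\begin{itemize}
\item $\beta_2'-\beta_2=-wm$, when the last rung is in $F_2$, with coefficient $\beta_2'$;
\item $\beta_2+\beta_4=wm$, when the last rung is in $F_4$, with coefficient $\beta_4$.
\end{itemize}
This choice is unique. For the wall (\ref{eq:top}) and its vertical translates, there is always a unique choice which preserves all rungs except $a_0b_0$, and then $h(a_0,b_0)=\beta_2+\beta_4-wm$.
\end{lemma}

\begin{proof}
For a rung $ab$ we have $\ell_3(a)=\ell_1(b)=1$ and $\ell_2(a)\ell_4(b)-\ell_4(a)\ell_2(b)=\varphi(a,b)$. Let $u_a$ be the coefficient of $\ell_1$ in $q_a$, and $u_b$ that of $\ell_3$ in $q_b$. Then (\ref{eq:normal}) gives
$$ h(a,b)=u_a+u_b+m\,\varphi(a,b)~. $$
On an end rung $\varphi=0$. By (\ref{eq:corner}), $u_a=-u_b=\beta_2$ if this rung is in $F_2$, and $u_a=-u_b=-\beta_4$ if it is in $F_4$.

Starting from the first rung, each equation $h=0$ determines $u$ at the new vertex. In a step $ab\to a'b$ it gives $u_{a'}-u_a=-m(\varphi(a',b)-\varphi(a,b))$. So on the last rung we find $u_a=-u_b=\beta_2-wm$, and the only condition is that this be the prescribed value.

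If $a_0b_0$ is omitted from (\ref{eq:top}), we solve from both ends. This gives
$$ u_{a_0}=\beta_2-m\big(\varphi(a_0,f^+)-\varphi(o,f^+)\big)~,\qquad u_{b_0}=\beta_4-m\,\varphi(e^+,b_0)~, $$
and the last formula follows.
\end{proof}

The other walls are handled by symmetry. Let $r(x,y,z)=(y,-x,z)$. Up to a positive factor independent of $i$, we have $\ell_i(\Phi_\eps(rp))=\ell_{i+1}(\Phi_{-\eps}(p))$, and (\ref{eq:normal}) is invariant under cyclic shifts of the indices. So lemma \ref{lm:wall} applies to $r^kW'$, with all indices lowered by $k$ and with $w=w(W',(-1)^k\eps)$. Since $g^k$ is the composition of a vertical shear with $r^k$, the wall $g^kW$ gives, for some number $w_k$,
\begin{equation}\label{eq:rec}
\begin{array}{lll}
m_{k+1}=m_k~, & n_{k+1}=n_k-w_km_k & \mbox{if $k$ is even},\\
n_{k+1}=n_k~, & m_{k+1}=m_k-w_kn_k\quad & \mbox{if $k$ is odd}.
\end{array}
\end{equation}

The inequality in the next lemma is the purpose of the construction.

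\begin{lemma}\label{lm:omega}
There is a constant $\omega>\lambda$ such that $w_k=(-1)^k\omega\eps/2+O(\eps^2)$ for $0\leq k\leq3$. Moreover $w_{k+4}=e^{(-1)^k2\lambda\eps}w_k$.
\end{lemma}

\begin{proof}
The last statement holds because $g^4$ adds $\lambda$ to all heights.

At $\eps=0$ the sum defining $w$ telescopes to half the difference between the first and last values of $y_a$. For $W$ this is $0$. The derivative of $w(W,\eps)$ at $0$ is $\omega/2$, where
$$ \omega=\sum\big(\psi(a',b)-\psi(a,b)\big)~,\qquad \psi(a,b)=(z_a+z_b)(y_b-y_a)~. $$
A vertical shear $z\mapsto z+\alpha_0+\alpha_1x+\alpha_2y$ adds $2\alpha_0(y_b-y_a)+\alpha_2(y_b^2-y_a^2)$ to $\psi$. The contribution of this term also telescopes to $0$, so the same $\omega$ appears for all $k$.

Now $\omega$ is continuous in $(\delta,\eta,s)$. When these three constants vanish, the steps of (\ref{eq:wall}) which enter the sum are as follows; the first line groups two steps.
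$$
\begin{array}{l|c|c|c}
\mbox{step} & \psi\mbox{ before} & \psi\mbox{ after} & \mbox{difference}\\ \hline
of^+\to a_1f^+\to a_0f^+ & 0 & 10 & 10\\
a_0b_0\to a_2b_0 & 0 & 10 & 10\\
a_2b_1\to\bar b_1b_1 & 4 & 0 & -4\\
\bar b_1\bar a_2\to\bar b_0\bar a_2 & -6-\mu & -10-4\mu & -4-3\mu\\
\bar b_0\bar a_0\to\bar f^+\bar a_0 & -20-4\mu & -10-4\mu & 10
\end{array}
$$
The total is $22-3\mu=21.7$, while $\lambda=20.4$. So $\omega>\lambda$ for small $\delta,\eta,s$.
\end{proof}

\begin{proof}[Proof of theorem C]
Let $e$ be the rung $g^{4N}(a_0b_0)$ of the top wall. The top and bottom walls of $S$ run from one side to the opposite one, so their coefficients $w_+$ and $w_-$ are $1+O(\eps)$. The bottom wall gives the equation $m_0=w_-n_0$.

By lemmas \ref{lm:sides} and \ref{lm:wall}, a deformation preserving all edges but $e$ is determined by the four coefficients of the $\ell_i\wedge\ell_{i+1}$ and by $\beta_1^0,\ldots,\beta_4^0$. Indeed each wall $g^kW$ determines the one new coefficient $\beta^{k+1}_{2-k}$, and each $u_p$ is determined by its wall. The only constraint is $m_0=w_-n_0$. So these deformations form a space of dimension $7$.

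Let $q^\eps$ be the one of the form (\ref{eq:normal}) with $(\beta_1^0,\ldots,\beta_4^0)=(w_-,1,0,0)$. It is continuous in $\eps$, and it is non-trivial since $n_0=1$. Set
$$ \tilde m_j=e^{j\lambda\eps}m_{4j}~,\qquad \tilde n_j=e^{-j\lambda\eps}n_{4j}~. $$
By (\ref{eq:rec}) and lemma \ref{lm:omega}, one passes from $(\tilde m_j,\tilde n_j)$ to $(\tilde m_{j+1},\tilde n_{j+1})$ by a matrix independent of $j$,
$$ M_\eps=I+\eps X+O(\eps^2)~,\qquad X=\begin{pmatrix}\lambda&\omega\\-\omega&-\lambda\end{pmatrix}. $$
Here $X^2=-\Omega^2I$, where $\Omega=\sqrt{\omega^2-\lambda^2}>0$. By the last part of lemma \ref{lm:wall}, the value of $h$ on $e$ is
$$ n_{4N}-e^{2N\lambda\eps}w_+m_{4N}=e^{N\lambda\eps}\,(\tilde n_N-w_+\tilde m_N)~. $$

Fix $\tau>0$, take $\eps=\tau/N$, and let $N\to\infty$. Then $M_\eps^N\to\exp(\tau X)$ and $(\tilde m_0,\tilde n_0)\to(1,1)$, so
$$ (\tilde m_N,\tilde n_N)\longrightarrow\cos(\Omega\tau)\,(1,1)+\frac{\lambda+\omega}{\Omega}\sin(\Omega\tau)\,(1,-1)~. $$
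Therefore $\tilde n_N-w_+\tilde m_N$ converges to $-2(\lambda+\omega)\sin(\Omega\tau)/\Omega$. For $N$ large, the length of $e$ thus decreases for $\eps_1=\pi/(2\Omega N)$ and increases for $\eps_2=3\pi/(2\Omega N)$, and lemma \ref{lm:taper} applies on the whole interval $[\eps_1,\eps_2]$.
\end{proof}

\section{Truncated simplices}

This section proves theorem D. We attach to each tetrahedron a quadratic form in the variations of its edge lengths, in such a way that the sum of these forms depends only on the boundary. To show that they are positive we follow the pattern used in \cite{rcnp} for the volume of hyperideal simplices: non-degeneracy, connectedness, and a computation for the regular simplex.

Subtracting a small positive constant from each $L_p$, we may assume that $L_p(p)<0$. We view the $L_p$ as linear forms on $\R^4$. For each tetrahedron, the matrix $G_{ij}=L_{p_i}(p_j)$ then belongs to the following set.

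\begin{df}
$\cG$ is the set of real $4\times4$ matrices $G$ with $\det G<0$ and, for all $i\neq j$, $G_{ii}<0<G_{ij}$ and $G_{ij}G_{ji}>G_{ii}G_{jj}$.
\end{df}

\begin{lemma}\label{lm:connected}
$\cG$ is connected, and the principal minors of its elements are non-zero.
\end{lemma}

\begin{proof}
After scaling the rows, $G_{ii}=-1$ and $G_{ij}=\nu_{ij}e^{\alpha_{ij}}$, with $\nu$ symmetric, $\nu_{ij}>1$, and $\alpha$ antisymmetric. The principal minors of order $2$ are negative. Those of order $3$ are at least $-1+\nu_{ij}^2+\nu_{jk}^2+\nu_{ki}^2>0$.

For a cycle $c$ in the complete graph on four vertices, let $\nu(c)$ be the product of the $\nu_{ij}$ along $c$, and $\alpha(c)$ the sum of the $\alpha_{ij}$. Expanding the determinant gives
$$ \det G=\Gamma(\nu)-2\sum_c\nu(c)\cosh\alpha(c)~, $$
where $\Gamma$ is a polynomial and $c$ runs over the seven unoriented cycles of length $3$ or $4$.

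After a small perturbation, some $\alpha(c)$ is non-zero. If $\alpha$ is replaced by $\tau\alpha$, the determinant is then decreasing in $\tau\geq0$, and it tends to $-\infty$ uniformly for bounded $\nu$. We increase $\tau$ from $1$ to a large value, move all the $\nu_{ij}$ linearly to $2$, and bring $\tau$ back to $0$. This path ends at the matrix $G^0$ with diagonal entries $-1$ and other entries $2$. It stays in $\cG$ because $\det G^0<0$.
\end{proof}

Let $q$ be a first-order deformation. We write $L_i,q_i,h_{ij}$ for $L_{p_i},q_{p_i},h(p_i,p_j)$. Let $f=p_ip_jp_k$ be a triangle of the decomposition. By lemma \ref{lm:connected}, the common kernel of $L_i,L_j,L_k$ is spanned by a vector $y_f$ which forms a basis with $p_i,p_j,p_k$. Define a linear form $r_f$ by
$$ r_f(y_f)=0~,\qquad r_f(p)=-q_p(y_f)\quad\mbox{for the vertices $p$ of $f$}. $$
The plane $\ker L_i\cap\ker L_j$ is complementary to the span of $p_i$ and $p_j$. Complete $y_f$ to a basis $(y_f,\xi)$ of this plane, and set
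$$ \theta^f_{ij}=\frac{r_f(\xi)}{\det(p_i,p_j,y_f,\xi)}~,\qquad \Theta(i,j,k)=h_{ij}\theta^f_{ij}+h_{jk}\theta^f_{jk}+h_{ki}\theta^f_{ki}~. $$
These numbers do not depend on the choices of $y_f$ and $\xi$, and $\Theta$ is alternating in $i,j,k$.

\begin{lemma}\label{lm:positive}
Let $\sigma=p_1p_2p_3p_4$ be a tetrahedron of the decomposition, with $d=\det(p_1,p_2,p_3,p_4)>0$. Let $E_\sigma$ be the sum of the $\Theta(i,j,k)$ over its four faces, ordered so that $(i,j,k,l)$ is an even permutation. Then $E_\sigma$ is a positive definite quadratic form in the six numbers $h_{ij}$.
\end{lemma}

\begin{proof}
Let $(y_k)$ be the basis dual to $(L_k)$, so that $y_k=\sum_aY_{ak}p_a$ with $Y=G^{-1}$. We use $y_k$ for the face opposite to $p_k$, and call $r_k$ the corresponding form. By lemma \ref{lm:connected}, the numbers $Y_{kk}$ and $D_{kl}=Y_{kk}Y_{ll}-Y_{kl}Y_{lk}$ are non-zero. For $(i,j,k,l)$ even, $\det(p_i,p_j,y_k,y_l)=dD_{kl}$. Collecting the two terms of each edge gives
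$$ d\,E_\sigma=\sum_{i<j}h_{ij}\theta_{ij}~,\qquad \theta_{ij}=-\frac{r_k(y_l)+r_l(y_k)}{D_{kl}}~. $$

Let $Q$ be the bilinear form with $Q(p_a,\cdot)=q_a$, so that $Q(\sum x_ap_a,\sum x_ap_a)=\sum_{a<b}h_{ab}x_ax_b$. The definition of $r_k$ gives $r_k(y_l)=-Q(y_l,y_k)+Q(y_k,y_k)Y_{kl}/Y_{kk}$. Hence
$$ \theta_{ij}=\frac1{D_{kl}}\sum_{a<b}h_{ab}\left(Y_{ak}Y_{bl}+Y_{bk}Y_{al}-\frac{Y_{kl}}{Y_{kk}}Y_{ak}Y_{bk}-\frac{Y_{lk}}{Y_{ll}}Y_{al}Y_{bl}\right). $$
In this expression the coefficient of $h_{kl}$ is $1$, and that of $h_{ik}$ is $Y_{il}/Y_{ll}$. So the matrix of the map $h\mapsto\theta$ is symmetric. It depends continuously on $G\in\cG$.

This matrix is invertible for every $G\in\cG$. Indeed every $h$ comes from some $q$. If $\theta=0$, there is an alternating form $A$ with $r_k=A(y_k,\cdot)$ for all $k$. Subtracting the corresponding trivial deformation, we may assume that all the $r_k$ vanish. Then $q_a(y_k)=0$ for $k\neq a$, so $q_a$ is a multiple of $L_a$. Since $q_a(p_a)=0$ and $L_a(p_a)\neq0$, we get $q=0$, and so $h=0$.

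By lemma \ref{lm:connected} it is now enough to consider $G^0$. In this case $Y$ is a multiple of the matrix with diagonal entries $-3/2$ and other entries $1$. The matrix of $h\mapsto\theta$ has entries $8/3$ on the diagonal, $-2/3$ for adjacent edges and $1$ for opposite edges. Its eigenvalues are $1$, $5/3$ and $5$, with multiplicities $1$, $3$ and $2$.
\end{proof}

\begin{proof}[Proof of theorem D]
Suppose that $q$ preserves the edge lengths of $P$. In the sum of the $E_\sigma$, each interior triangle appears twice with opposite orientations. Each boundary triangle contributes $0$, since $h$ vanishes on its edges. So the sum is $0$, and by lemma \ref{lm:positive} $h$ vanishes on all edges of the decomposition. Thus $q$ agrees on each tetrahedron with a Killing field. These fields coincide for two tetrahedra with a common face, and the interior of $P$ is connected, so $q$ is trivial.
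\end{proof}

\end{document}
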